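# A trace identity and Cassier's similarity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassier proved that commuting operators in a finite von Neumann algebra, asymptotically controlled by a regular gauge, are simultaneously similar to scalar multiples of unitaries. We derive this theorem from a single trace identity. The proof gives more: the operators are already scalar multiples of unitaries, and they need not commute. We also give a short treatment of bounded abelian semigroups, for which a nontrivial similarity can be necessary.

## I. Introduction and preliminaries

Throughout, $H\neq\{0\}$ is a complex Hilbert space and $M\subset B(H)$ is a von Neumann algebra, with identity $I$ and predual $M_*$. As in [Cas], we take finiteness of $M$ to mean that it carries a faithful normal trace $\tau$. Thus $\tau\in M_*$, $\tau(AB)=\tau(BA)$ for $A,B\in M$, and $\tau(A)>0$ for every nonzero positive $A\in M$.

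Cassier and Fack [CaFa2] showed that a power bounded $T\in M$ is similar to a unitary when $T^nx\not\to0$ for all $x\ne0$. Fack [Fac] obtained the corresponding result for bounded representations of amenable semigroups. Cassier's theorem [Cas, Theorem 3.2] concerns commuting sets of operators whose powers are measured against a gauge. Its proof develops a duality theory for weak\*-continuous maps on $M$, establishes the convergence of a net of completely positive projections, constructs intertwining unitaries, and ends with an analysis of spectral projections.

None of these steps is needed below. We treat one operator at a time, and we use only a Banach limit and the defining properties of $\tau$. The whole argument consists of Proposition 2.1 and the proof of Theorem 3.2. The use of Banach limits goes back to Sz.-Nagy [Nag], and their weighting by a gauge to Kérchy [Ker].

A bounded sequence $(u_n)_{n\ge1}$ *almost converges* to $a$ if the means $\frac1m\sum_{i=1}^{m}u_{k+i}$ tend to $a$ as $m\to\infty$, uniformly in $k$. It *strongly almost converges* to $a$ if $(|u_n-a|)$ almost converges to $0$.

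**Definition 1.1** ([Ker], [Cas]). A sequence $(p(n))_{n\ge1}$ of positive numbers is a *gauge* if $p(n+1)/p(n)$ strongly almost converges to some $c=c_p>0$. The gauge is *regular* if $c^n/p(n)$ strongly almost converges to $1$. An operator $T$ is *dominated* by $p$ if $\|T^n\|\le p(n)$ for all $n\geq1$. It is *compatible* with $p$ if, in addition, $\|T^n\|/p(n)$ does not almost converge to $0$.

Fix a Banach limit $L$, that is, a shift-invariant state on $\ell^\infty$. It takes the same value on a sequence as on any average of its shifts. Hence it sends an almost convergent sequence to its limit. If $(u_n)$ strongly almost converges to $a$ and $(v_n)$ is bounded, it follows that

$$|L(u_nv_n)-aL(v_n)|\le \|v\|_\infty\, L(|u_n-a|)=0. \tag{1}$$

Since $M=(M_*)^*$, a bounded sequence $(Z_n)$ in $M$ defines an element $L(Z_n)\in M$ by

$$l(L(Z_n))=L(l(Z_n))\qquad(l\in M_*).$$

In particular, this formula holds for $l=\tau$ and for vector functionals. The operation $(Z_n)\mapsto L(Z_n)$ is linear, order preserving and shift invariant, and $L(AZ_nB)=AL(Z_n)B$ for $A,B\in M$. Two applications of (1) give

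$$L(u_n^2Z_n)=a^2L(Z_n) \tag{2}$$

whenever $(u_n)$ strongly almost converges to $a$.

## II. The trace of the asymptotic limits

Let $T\in M$ be dominated by a gauge $p$, and put $c=c_p$. We define

$$X=L\big(p(n)^{-2}\,T^{*n}T^n\big),\qquad Y=L\big(p(n)^{-2}\,T^nT^{*n}\big).$$

**Proposition 2.1.** *These operators have the following properties:*

(i) $0\le X\le I$ *and* $0\le Y\le I$;

(ii) $T^*XT=c^2X$ *and* $TYT^*=c^2Y$;

(iii) *if $p$ is regular, then* $\tau(XY)=\tau(X)$.

**Proof.** (i) This follows from $\|T^n\|\le p(n)$.

(ii) By (2) and shift invariance,

$$T^*XT=L\left(\frac{p(n+1)^2}{p(n)^2}\cdot\frac{T^{*(n+1)}T^{n+1}}{p(n+1)^2}\right)=c^2X.$$

The second relation is the first one applied to $T^*$.

(iii) By (ii) we have $\tau(XT^nT^{*n})=\tau(T^{*n}XT^n)=c^{2n}\tau(X)$. Therefore

$$\tau(XY)=L\big(c^{2n}p(n)^{-2}\big)\,\tau(X)=\tau(X),$$

where the last equality is (2) with $u_n=c^n/p(n)$. Q.E.D.

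**Remark 2.2.** These relations have counterparts in [Cas]. Statement (ii) is a case of Proposition 1.2(iv) there, and (iii) corresponds to the case $P=I$ of the identity $\tau(PXP)=\tau(PRP)$ in the proof of Theorem 3.2 there. The simplification comes from combining (iii) with the bound $Y\le I$.

## III. Similarity

We first recall Cassier's hypothesis. For a bounded real sequence $\xi$, put

$$q'(\xi)=\sup\Big\{\liminf_{k}\frac1m\sum_{i=1}^m\xi(n_i+k)\ :\ m,n_1,\dots,n_m\in\mathbf N\Big\}.$$

A set $\mathcal S$ of operators is *asymptotically controlled* by $p$ if its members are compatible with $p$ and if, for each $x\neq0$, there is $\rho(x)>0$ such that

$$q'_{j_1}\cdots q'_{j_k}\left(\frac{\|T_1^{j_1}\cdots T_k^{j_k}x\|^2}{p(j_1)^2\cdots p(j_k)^2}\right)\ge\rho(x) \tag{3}$$

for all $k\ge1$ and all $T_1,\dots,T_k\in\mathcal S$. Each subscript indicates the variable in which $q'$ acts.

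**Remark 3.1.** We have $q'(\xi)\le L(\xi)$, because $L$ dominates $\liminf$ and is unchanged by averaging shifts. So the case $k=1$ of (3) gives, for every $T\in\mathcal S$,

$$L\big(p(n)^{-2}\|T^nx\|^2\big)>0\qquad(x\ne0). \tag{4}$$

Cassier's theorem is the second assertion of the following result.

**Theorem 3.2.** *Let $M$ be a finite von Neumann algebra and let $p$ be a regular gauge. If $T\in M$ is dominated by $p$ and satisfies* (4), *then $c_p^{-1}T$ is unitary.*

*In particular, let $\mathcal S\subset M$ be an abelian set which is asymptotically controlled by $p$. Then there is an invertible $A\in M$ such that $r(T)^{-1}ATA^{-1}$ is unitary for all $T\in\mathcal S$, where $r(T)$ is the spectral radius. One may take $A=I$, and commutativity may be omitted.*

**Proof.** Condition (4) says that $\langle Xx,x\rangle>0$ for $x\neq0$, so $\sqrt X$ is injective and has dense range. By Proposition 2.1(i) and (iii), the operator

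$$\sqrt X\,(I-Y)\,\sqrt X$$

is positive and has trace $\tau(X)-\tau(XY)=0$. It is therefore zero, and so $Y=I$.

Proposition 2.1(ii) now reads $TT^*=c^2I$. Then $\|T\|=c$, so $c^2I-T^*T$ is positive. Its trace is zero, whence $T^*T=c^2I$. Thus $c^{-1}T$ is unitary and $r(T)=c$. By Remark 3.1, this applies to every $T\in\mathcal S$. Q.E.D.

**Remarks 3.3.** **1.** For $p\equiv1$ the first assertion concerns contractions, and we claim no novelty for that case. See [CaFa] for contractions in von Neumann algebras. An older result of the same kind is due to Russo [Rus]: in a finite von Neumann algebra, a contraction with spectrum in the unit circle is unitary.

**2.** The conclusion $A=I$ would persist under a weaker definition of regularity, because (3) itself forces the gauge to be regular. Indeed, let $T$ belong to a set which is asymptotically controlled by an arbitrary gauge $p$. Then $X\ne0$, and taking norms in $T^{*n}XT^n=c^{2n}X$ gives $c^n\le p(n)$. Put $\gamma=L(c^{2n}p(n)^{-2})\le1$. In (3), take $T_1=\dots=T_k=T$ and bound each $q'$ by $L$. Proposition 2.1(ii) gives

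$$\gamma^{k-1}\langle Xx,x\rangle\ge\rho(x)>0\qquad(k\ge1,\ x\neq 0),$$

so $\gamma=1$. Hence $L(|1-c^n/p(n)|)\le1-\gamma=0$ for every Banach limit $L$. By Lorentz's theorem [Lor], a bounded sequence annihilated by all Banach limits almost converges to $0$. Thus $p$ is regular.

**3.** The matrix $T=\begin{pmatrix}0&2\\ 1/2&0\end{pmatrix}$ satisfies $T^2=I$ and is not a multiple of a unitary. By Theorem 3.2, no regular gauge asymptotically controls $\{T\}$. So the statement of Cassier's theorem does not contain the power bounded theorem of [CaFa2].

In view of the last remark, we add a short proof for bounded semigroups. It is independent of Theorem 3.2, and for the semigroup $\{T^n:n\ge1\}$ it gives the theorem of [CaFa2] quoted in Section I. The similarity statement is known ([CaFa2], [Fac]), and we claim no priority for it. The passage to the unitaries $U_T$ and their averages follows [Cas, Proposition 2.8]. In place of the spectral analysis in [Cas], we expand a square.

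**Proposition 3.4.** *Let $\mathcal S$ be an abelian semigroup in a finite von Neumann algebra $M$. Suppose that $\|T\|\le K$ for $T\in\mathcal S$, and that $\inf_{T\in\mathcal S}\|Tx\|>0$ for $x\neq0$. Then there is $A\in M$ with $K^{-1}I\le A\le KI$ such that $ATA^{-1}$ is unitary for all $T\in\mathcal S$.*

**Proof.** Every abelian semigroup has an invariant mean, that is, a translation-invariant state $m$ on $\ell^\infty(\mathcal S)$ (see [Day]). We extend $m$ to bounded $M$-valued functions of $T\in\mathcal S$, as we did for $L$.

Put $X=m(T^*T)$ and $A=\sqrt X$. Then $A\le KI$, the operator $A$ is injective with dense range, and $T^*XT=X$ for $T\in\mathcal S$. The polar decomposition of $AT$ is therefore

$$AT=U_TA,$$

where $U_T\in M$ is an isometry. It is unitary, since $I-U_TU_T^*$ is positive with zero trace. Density of the range of $A$ gives $U_{ST}=U_SU_T$.

By invariance of $m$, the self-adjoint operators

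$$R=m(U_T^*XU_T),\qquad R'=m(U_TXU_T^*)$$

commute with every $U_T$. So does $D=R-R'$, and hence $\tau(DR)=\tau(DX)=\tau(DR')$. Thus $\tau(D^2)=0$, which gives

$$R=R'=m(ATT^*A)\le K^2X.$$

Since $T^*X^2T=AU_T^*XU_TA$, we obtain

$$0\le m\big(T^*(I-X)^2T\big)=X-2X+ARA\le A(K^2X-I)A.$$

As $A$ has dense range, $K^2X\ge I$. Hence $A\ge K^{-1}I$, and $ATA^{-1}=U_T$ for all $T\in\mathcal S$. Q.E.D.
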